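\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Hearts of compactly generated t-structures:\\ short proofs of two theorems of Parra and Saor\'in}
\author{Claude}
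\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parra and Saor\'in proved that, over a commutative Noetherian ring, the t-structure of a left bounded filtration by supports has a Grothendieck heart. They also determined the compactly generated t-structures whose heart is a module category. We give short proofs of both theorems. The first proof is a chase with morphisms from compact objects, which checks AB5 on lattices of subobjects. It applies to any compactly generated t-structure in any triangulated category with coproducts. The second rests on Krull's intersection theorem.
\end{abstract}

{\bf Mathematics Subject Classification:} 18G80, 18E10, 13D09

\section{Introduction}

The heart of a t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, is an abelian category, and it is natural to ask when it is a Grothendieck category or a category of modules. Parra and Saor\'in \cite{PS} studied both questions in the derived category $\D(R)$ of a commutative Noetherian ring. There the compactly generated t-structures correspond to the filtrations by supports of $\Spec(R)$ \cite{AJS}. Their first main result \cite[Theorem 4.10]{PS} says that the heart is a Grothendieck category when the filtration is left bounded. Their second \cite[Theorem 5.9]{PS} describes the cases in which it is a module category.

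The first result has since been extended by several methods. Lurie \cite[Remark 1.3.5.23]{Lu} uses stable $\infty$-categories, and Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili \cite{SSV} use derivators. The following statement, which assumes no enhancement, is due to Bondarko \cite{Bo} and to Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite[Theorem 8.31]{SS}. It contains Theorem 4.10 and Theorem A of \cite{PS}.

\begin{teorA}
In a triangulated category with coproducts, the heart of every compactly generated t-structure is a Grothendieck category.
\end{teorA}

Bondarko obtains an injective cogenerator from an adjacent weight structure, and then applies an AB5 criterion of Positselski and \v{S}\v{t}ov\'i\v{c}ek. Saor\'in and \v{S}\v{t}ov\'i\v{c}ek work with localizations of functor categories, and show in addition that the heart is locally finitely presented. The closest predecessor of our proof is the self-contained one of Canonaco, Neeman and Stellari \cite[Section 3]{CNS}. It reaches the same stronger conclusion through a series of technical lemmas on compact objects and their truncations.

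We check AB5 in Grothendieck's original form,
\[
\Big(\sum A_i\Big)\cap B=\sum (A_i\cap B).
\]
For modules one verifies this on elements. In the heart, morphisms from compact objects of the aisle can play the part of elements, provided that one allows their source to be replaced by a cover. The whole proof consists of two short lemmas and this verification. It computes no direct limit or homotopy colimit, and it uses no functor category, no injective object and no structure theory for truncated compact objects. Local finite presentability is not a step of the proof, and follows afterwards in a few lines (Corollary \ref{cor.fp}).

We also give a short proof of the second theorem of \cite{PS}. It yields the following formulation. The original one, in terms of idempotents, is proved at the same time (Theorem \ref{teor.module}).

\begin{teorB}
Let $R$ be a commutative Noetherian ring and let $\phi$ be a nonconstant filtration by supports of $\Spec(R)$. The associated heart is a module category if, and only if, every layer $\phi(m)\setminus\phi(m+1)$ is stable under generalization and the complement $W$ of the union of the layers is perfect. The heart is then equivalent to $R_W\Mod$.
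\end{teorB}

Several ingredients are borrowed. Lemma \ref{lem.kill} is a variant of Neeman's factorization lemma for morphisms out of compact objects \cite[Lemma 2.3]{N}, a principle which also underlies \cite[Section 3]{CNS}. Chasing generalized elements up to epimorphisms is classical \cite[Section VIII.4]{ML}. In the module case, the passage to a Gabriel quotient and the use of a trace ideal come from \cite[Section 5]{PS}. What is different there is Lemma \ref{lem.layers}, which replaces the localization of hearts and the separate treatment of eventually trivial filtrations, together with a direct construction of the idempotents. No result of \cite{PS}, or of the later papers on Theorem A, is used.

Section 2 states the standard facts that we need. Section 3 proves Theorem A and relies only on Subsections 2.1 and 2.2. Section 4, which is independent of Section 3, treats module categories and ends with the geometric consequences.

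\section{Terminology and preliminaries}

Subcategories are full and closed under isomorphisms. An object $C$ is \emph{compact} if $\Hom(C,?)$ preserves coproducts.

\subsection{Grothendieck and module categories}

In a cocomplete abelian category, direct limits are exact if, and only if,
\begin{equation}\tag{AB5}
\Big(\sum_i A_i\Big)\cap B=\sum_i(A_i\cap B)
\end{equation}
for every directed family $(A_i)$ of subobjects of an object $X$ and every subobject $B$ of $X$ \cite[Proposition V.1.1]{S}. A \emph{Grothendieck category} is such a category with a set of generators. A \emph{module category} is one equivalent to $A\Mod$ for a unital, possibly noncommutative, ring $A$. It has a compact projective generator.

\subsection{Compactly generated t-structures}\label{sub.t}

Let $\D$ be a triangulated category with coproducts, and let $(\U,\U^\perp[1])$ be a t-structure with heart $\Ht=\U\cap\U^\perp[1]$. We use two facts from \cite[Section 1.3]{BBD}. A short exact sequence in $\Ht$ is the same as a triangle with its three vertices in $\Ht$. For $U\in\U$, the truncation $\tilde H(U)\in\Ht$ represents the functor $\Hom_\D(U,?)$ on $\Ht$.

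The t-structure is \emph{compactly generated} if there is a set $\mathcal S\subseteq\U$ of compact objects such that
\[
\U^\perp=\{Y\in\D:\Hom_\D(S[n],Y)=0\text{ for all }S\in\mathcal S,\ n\geq0\}.
\]
By the existence theorem for such t-structures \cite[Theorem A.1]{AJSo}, $\U$ is then the smallest subcategory that contains these $S[n]$ and is closed under extensions and coproducts. By compactness $\U^\perp$ is also closed under coproducts. Hence $\Ht$ is cocomplete, and its coproducts are those of $\D$.

\subsection{Filtrations by supports}

Let $R$ be a commutative Noetherian ring. Supports are always taken over $R$. An \emph{sp-subset} is a subset of $\Spec(R)$ stable under specialization, and a \emph{filtration by supports} is a decreasing sequence $(\phi(i))_{i\in\mathbb Z}$ of sp-subsets. By \cite[Theorem 3.11]{AJS}, the assignment
\[
\phi\rightsquigarrow\U_\phi=\{X\in\D(R):\Supp H^i(X)\subseteq\phi(i)\text{ for all }i\}
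\]
is a bijection onto the aisles of the compactly generated t-structures in $\D(R)$. We write $\Ht_\phi$ for the heart, and call the sets $Y_m=\phi(m)\setminus\phi(m+1)$ the \emph{layers} of $\phi$. Some layer is nonempty exactly when $\U_\phi\neq\U_\phi[-1]$.

\subsection{Gabriel localization}\label{sub.gabriel}

For an sp-subset $Z$, let $\T_Z$ be the class of $R$-modules with support in $Z$. Let $\G_Z$ be the category of $R$-modules $M$ with $\Hom_R(\T_Z,M)=0=\Ext^1_R(\T_Z,M)$. The following facts are standard \cite[Chapters IX and X]{S}.

\begin{enumerate}
\item[(G1)] $\G_Z$ is a Grothendieck category, and the inclusion $J:\G_Z\to R\Mod$ has an exact left adjoint $Q$ with kernel $\T_Z$. Moreover, $\G_Z$ is the only subcategory of $R\Mod$ whose inclusion has an exact left adjoint with this kernel.
\item[(G2)] The unit $M\to QM$ has kernel and cokernel in $\T_Z$. Thus $M_\p\cong(QM)_\p$ for $\p\notin Z$, and an object of $\G_Z$ is zero if its localizations at all these primes are zero.
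\item[(G3)] The generator $R_Z=QR\cong\End_R(QR)$ of $\G_Z$ is a commutative $R$-algebra, with $(R_Z)_\p\cong R_\p$ for $\p\notin Z$. Objects of $\G_Z$ are canonically $R_Z$-modules. Every $R$-linear map from an $R_Z$-module to an object of $\G_Z$ is $R_Z$-linear.
\end{enumerate}

The induced functor $Q:\D(R)\to\D(\G_Z)$ has a right adjoint $\mathbf RJ$, computed with homotopically injective resolutions \cite[Theorem 5.4]{AJSo0}. Since $QJ\cong1$ termwise, the counit is invertible, so $\mathbf RJ$ is fully faithful. Every $X\in(\Ker Q)^\perp$ is in its essential image, because the cone of the unit at $X$ lies in $\Ker Q\cap(\Ker Q)^\perp=0$.

As in \cite{PS}, we call $Z$ \emph{perfect} if $R_Z$ is flat over $R$ and $Z=\{\p:\p R_Z=R_Z\}$. In that case $R_Z$ is called a \emph{perfect localization} of $R$.

\section{The Grothendieck condition}

We keep the notation of Subsection \ref{sub.t}. Let $\C$ be the closure under extensions of $0$ and the objects $S[n]$, with $S\in\mathcal S$ and $n\geq0$. It is an essentially small class of compact objects of $\U$.

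\subsection{Covers}

\begin{defi}
A \emph{cover} of $C\in\C$ is a morphism $c:C'\to C$ that fits in a triangle
\[
N\longrightarrow C'\stackrel{c}{\longrightarrow}C\longrightarrow N[1]\qquad\text{with }N\in\C.
\]
\end{defi}

Note that $C'\in\C$, and that a composition of covers is a cover by the octahedral axiom. Since $\Hom_\D(N[1],\Ht)=0$, covers can be cancelled:
\begin{equation}\label{eq.cancel}
\text{if $X\in\Ht$ and $x:C\to X$ satisfies $xc=0$, then $x=0$.}
\end{equation}

\begin{lemma}\label{lem.kill}
For every morphism $f:C\to U[1]$ with $C\in\C$ and $U\in\U$, there is a cover $c$ of $C$ such that $fc=0$.
\end{lemma}
\begin{proof}
Call $U\in\D$ \emph{good} if the conclusion holds for all $C\in\C$ and all $f$. Every $U\in\C$ is good: complete $f$ to a triangle $U\to C'\to C\to U[1]$.

Let $U'\to U\to U''\to U'[1]$ be a triangle with $U'$ and $U''$ good, and let $f:C\to U[1]$. Some cover $c:C'\to C$ annihilates the composition $C\to U[1]\to U''[1]$. Then $fc$ factors through a morphism $C'\to U'[1]$, which is annihilated by a cover $c'$ of $C'$. So $fcc'=0$, and $U$ is good.

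A coproduct of good objects is good, because $f$ factors through a finite subcoproduct, which is an iterated extension of good objects. The description of $\U$ in Subsection \ref{sub.t} now shows that all its objects are good.
\end{proof}

\begin{lemma}\label{lem.elements}
Let $X\in\Ht$ and $C\in\C$. The following assertions hold:
\begin{enumerate}
\item If $p:X\to Y$ is an epimorphism in $\Ht$ and $y:C\to Y$ is any morphism, then $yc$ factors through $p$ for some cover $c$ of $C$.
\item If $X$ is the sum of a directed family of subobjects $X_i$, then each $x:C\to X$ factors through some $X_j$.
\item If all morphisms from objects of $\C$ to $X$ factor through a subobject $X'$, then $X'=X$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) There is a triangle $\Ker(p)\to X\to Y\to\Ker(p)[1]$. Apply Lemma \ref{lem.kill} to the composition $C\to Y\to\Ker(p)[1]$.

2) By assertion 1, there is a cover $c:C'\to C$ such that $xc$ lifts to $\coprod X_i$. As $C'$ is compact, the lift factors through a finite subcoproduct, so $xc$ factors through some $X_j$. By \eqref{eq.cancel}, the composition $C\to X\to X/X_j$ is zero.

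3) Consider any $y:C\to X/X'$ with $C\in\C$. For a suitable cover $c$, the morphism $yc$ lifts to $X$. The lift factors through $X'$, so $yc=0$, and $y=0$ by \eqref{eq.cancel}. Hence $X/X'\in\U\cap\U^\perp=0$.
\end{proof}

\subsection{Generators and the AB5 condition}

\begin{proof}[Proof of Theorem A]
Recall that morphisms $C\to X$, with $C\in\C$ and $X\in\Ht$, are the same as morphisms $\tilde H(C)\to X$ in $\Ht$. By Lemma \ref{lem.elements}(3), $X$ is the sum of the images of these morphisms. So the $\tilde H(C)$ form, up to isomorphism, a set of generators.

Let $(A_i)$ be a directed family of subobjects of $X$, with sum $A$, and let $B$ be another subobject. By Lemma \ref{lem.elements}(2), any morphism $C\to A\cap B$ with $C\in\C$ factors through $A_j\cap B$ for some $j$. Lemma \ref{lem.elements}(3) gives $A\cap B=\sum(A_i\cap B)$.
\end{proof}

The local finite presentability proved in \cite{SS} and \cite{CNS} is now a quick consequence.

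\begin{cor}\label{cor.fp}
The generators $\tilde H(C)$, with $C\in\C$, are finitely presented.
\end{cor}
\begin{proof}
Let $(u_i:X_i\to L)$ be a direct limit in $\Ht$. By Theorem A, $\Ker(u_i)$ is the directed sum of the kernels of the maps $X_i\to X_j$. By Lemma \ref{lem.elements}(2), the map $\varinjlim\Hom(C,X_i)\to\Hom(C,L)$ is therefore injective for every $C\in\C$.

Any $y:C\to L$ factors through the image of some $u_i$, by the same lemma. So $yc=u_ix$ for some cover $c:C'\to C$ and some $x:C'\to X_i$. Let $N\in\C$ be the cocone of $c$. The restriction of $x$ to $N$ vanishes in $L$, so it is zero after increasing $i$. Then $x=x'c$ for some $x':C\to X_i$, and $y=u_ix'$ by \eqref{eq.cancel}.
\end{proof}

\section{The module case}

From now on $R$ is a commutative Noetherian ring and $\phi$ is a filtration by supports of $\Spec(R)$, with layers $Y_m$.

\subsection{Projective objects in the heart}

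\begin{lemma}\label{lem.layers}
If $\Ht_\phi$ has enough projectives, then each layer $Y_m$ is stable under generalization.
\end{lemma}
\begin{proof}
Fix $\q\in Y_m$ and let $T$ be an $R_\q$-module of finite length. It is annihilated by a power of $\q$, so $T[-m]\in\U_\phi$. Each $X\in\U_\phi$ satisfies $X_\q\in\D^{\leq m}(R_\q)$, which gives natural isomorphisms
\begin{equation}\label{eq.stalk}
\Hom_{\D(R)}(X,T[-m])\cong\Hom_{\D(R_\q)}(X_\q,T[-m])\cong\Hom_{R_\q}(H^m(X)_\q,T).
\end{equation}
The last group is zero when $X\in\U_\phi[1]$. Hence $T[-m]\in\Ht_\phi$, and short exact sequences of such modules give short exact sequences in $\Ht_\phi$.

Put $T_n=R_\q/\q^nR_\q$. Choose a nonzero morphism $P\to T_1[-m]$ with $P$ projective in $\Ht_\phi$. It lifts to $T_n[-m]$ for all $n\geq1$. By \eqref{eq.stalk}, the module $M=H^m(P)_\q$ has a nonzero map to $T_1$ that lifts to every $T_n$. Take $x\in M$ with nonzero image in $T_1$. Its image in each $T_n$ is a unit, so Krull's intersection theorem gives
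\[
\operatorname{ann}_{R_\q}(x)\subseteq\bigcap_n\q^nR_\q=0 .
\]
Thus $R_\q$ embeds in $M$, and every prime $\p\subseteq\q$ lies in $\Supp H^m(P)\subseteq\phi(m)$. No such $\p$ lies in $\phi(m+1)$, since $\q$ does not.
\end{proof}

\subsection{Quotient categories and idempotents}

\begin{lemma}\label{lem.perfect}
For an sp-subset $W$, with $A=R_W$, the following assertions are equivalent:
\begin{enumerate}
\item $\G_W$ is a module category;
\item no nonzero $A$-module has its support in $W$;
\item $W$ is perfect.
\end{enumerate}
When they hold, $\G_W=A\Mod$.
\end{lemma}
\begin{proof}
$2)\Rightarrow1),3)$ For an $A$-module $N$, the kernel and the cokernel of $N\to QN$ are $A$-modules in $\T_W$, hence zero. So $\G_W=A\Mod$, and $Q\cong A\otimes_R?$ by uniqueness of adjoints. Therefore $A$ is flat, and $A/\p A=Q(R/\p)$ is zero exactly when $\p\in W$.

For the other implications it suffices to know that $\p A=A$ for all $\p\in W$. Indeed, a nonzero $A$-module supported in $W$ has an associated prime $\p\in W$. It thus has an element $x\neq0$ with $\p x=0$, and we would get $Ax=A\p x=0$. This settles $3)\Rightarrow2)$.

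$1)\Rightarrow2)$ Let $P$ be a compact projective generator of $\G_W$. Since $A$ is a generator, $P$ is a direct summand of some $A^n$. It is a faithful $A$-module: an element of $A$ that annihilates $P$ annihilates all quotients in $\G_W$ of coproducts of copies of $P$, and $A$ is one of them.

Let $I$ be the trace ideal of $P$ in $A$. By the dual basis lemma $IP=P$, so Nakayama's lemma gives $a\in I$ with $(1-a)P=0$. Thus $1=a\in I$, and $A$ is a direct summand of some $P^r$. In particular, $A$ is projective in $\G_W$.

Now let $\p\in W$ be generated by $r_1,\dots,r_s$. The map $(r_1,\dots,r_s):A^s\to A$ has cokernel $A/\p A\in\T_W$, so it is an epimorphism in $\G_W$. It therefore splits, and $\p A=A$.
\end{proof}

Let $Z$ be an sp-subset, and let $1=e_0+\dots+e_t$ be a decomposition into orthogonal idempotents of $R_Z$, which may be zero. For $\p\notin Z$, exactly one $e_k$ has image $1$ in the local ring $(R_Z)_\p\cong R_\p$, and the others have image $0$. The sets
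\[
V_k=\{\p\notin Z: e_k\text{ has image $1$ in }R_\p\}
\]
are thus stable under generalization, and they partition $\Spec(R)\setminus Z$. By (G2), $V_k$ is empty if, and only if, $e_k=0$.

\begin{lemma}\label{lem.idempotents}
Every partition of $\Spec(R)\setminus Z$ into possibly empty sets $V_0,\dots,V_t$ stable under generalization arises in this way.
\end{lemma}
\begin{proof}
Each $V_k\cup Z$ is an sp-subset. Let $\mathfrak a_k$ be the largest ideal of $R$ supported in it. Then $R/\mathfrak a_k$ has no associated prime in $V_k$. As $V_k$ is stable under generalization, it follows that $(\mathfrak a_k)_\p=R_\p$ for all $\p\in V_k$. For these primes we also have $(\mathfrak a_l)_\p=0$ when $l\neq k$.

So $\bigoplus\mathfrak a_k\to R$ is bijective at every prime outside $Z$, and $R_Z=\bigoplus Q(\mathfrak a_k)$. The projections onto the summands are the required idempotents of $\End_R(R_Z)\cong R_Z$.
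\end{proof}

Given $Z$, the $e_k$ and integers $m_1<\dots<m_t$, we define a filtration by supports $\psi$ by
\begin{equation}\label{eq.psi}
\psi(i)=Z\cup\bigcup_{k\geq1,\ m_k\geq i}V_k .
\end{equation}
Its layer in degree $m_k$ is $V_k$, and its other layers are empty. The complement of the union of the layers is $W=Z\cup V_0$. A complex $X$ lies in $\U_\psi$ if, and only if,
\begin{equation}\label{eq.local}
X_\p=0\ \text{ for }\p\in V_0,\qquad X_\p\in\D^{\leq m_k}(R_\p)\ \text{ for }\p\in V_k,\ k\geq1 .
\end{equation}

\begin{lemma}\label{lem.heart}
With this notation, $\Ht_\psi\simeq\G_W$ and $R_W\cong R_Z(1-e_0)$.
\end{lemma}
\begin{proof}
The idempotents split $\G_Z$ as $\prod_k e_k\G_Z$, and $\D(\G_Z)$ splits accordingly. By (G2), an $R$-module $M$ satisfies $e_kQM=0$ exactly when $M_\p=0$ for all $\p\in V_k$. So \eqref{eq.local} says that $QX$ belongs to the aisle
\[
\U'=0\times\prod_{k\geq1}\D^{\leq m_k}(e_k\G_Z),
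\]
whose heart is equivalent to $(1-e_0)\G_Z$.

Since $Q\,\mathbf RJ\cong1$, we have $Q(\U_\psi)=\U'$, and $\mathbf RJ(N)\in\U_\psi$ if, and only if, $N\in\U'$. By adjunction, $\mathbf RJ(N)\in\U_\psi^\perp[1]$ if, and only if, $N\in\U'^\perp[1]$. Moreover $\Ker Q\subseteq\U_\psi[1]$, so $\Ht_\psi$ lies in the essential image of $\mathbf RJ$. Hence $\mathbf RJ$ restricts to an equivalence between the two hearts.

Finally, $(1-e_0)Q$ is an exact left adjoint of the inclusion of $(1-e_0)\G_Z$ in $R\Mod$, and its kernel is $\T_W$. By (G1) and (G3), we get $(1-e_0)\G_Z=\G_W$ and $R_W\cong R_Z(1-e_0)$.
\end{proof}

\subsection{The classification}

The equivalence of assertions 1 and 2 below, with the final statement, is \cite[Theorem 5.9]{PS}. The equivalence of assertions 1 and 3 is Theorem B.

\begin{teor}\label{teor.module}
Suppose that $\U_\phi\neq\U_\phi[-1]$, and put $W=\Spec(R)\setminus\bigcup_mY_m$. The following assertions are equivalent:
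\begin{enumerate}
\item $\Ht_\phi$ is a module category.
\item One can find an sp-subset $Z\subsetneq\Spec(R)$, nonzero orthogonal idempotents $e_1,\dots,e_t\in R_Z$ and integers $m_1<\dots<m_t$ with the following properties, where $e_0=1-e_1-\dots-e_t$:
\begin{enumerate}
\item every $R_Z$-module supported in $Z$ is annihilated by $e_1,\dots,e_t$;
\item $\U_\phi$ is the class of complexes $X$ such that $e_0H^i(R_Z\otimes^{\mathbf L}_RX)$ is supported in $Z$ for all $i$, and $e_k(R_Z\otimes_R^{\mathbf L}X)\in\D^{\leq m_k}(R_Ze_k)$ for $1\leq k\leq t$.
\end{enumerate}
\item Each $Y_m$ is stable under generalization, and $W$ is perfect.
\end{enumerate}
When they hold, $\Ht_\phi\simeq A\Mod$, where $A=R_Z(1-e_0)\cong R_W$ is a perfect localization of $R$.
\end{teor}
\begin{proof}
We make three observations. In the first two, $Z$, the $e_k$ and the $m_k$ are arbitrary, and $\psi$ is given by \eqref{eq.psi}.

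\medskip
\emph{Step 1: If $\phi=\psi$, then each of the conditions 1, 2.a and ``$W$ is perfect'' implies the other two and the final statement.}
Condition 2.a says that no nonzero $R_Z(1-e_0)$-module is supported in $Z$. These modules vanish at the primes of $V_0$, so we may replace $Z$ by $W=Z\cup V_0$ in that sentence. Now apply Lemmas \ref{lem.heart} and \ref{lem.perfect}.

\medskip
\emph{Step 2: If 2.a holds, then 2.b is equivalent to $\phi=\psi$.}
For $X\in\D(R)$, put $N^i_k=e_kH^i(R_Z\otimes_R^{\mathbf L}X)$. For $\p\notin Z$, the module $(N_k^i)_\p$ is $H^i(X)_\p$ if $\p\in V_k$, and is zero otherwise. So $N_k^i$ is supported in $Z$ exactly when $H^i(X)_\p=0$ for all $\p\in V_k$. When $k\geq1$, this is equivalent to $N^i_k=0$ by 2.a. Comparing with \eqref{eq.local}, we see that the class described in 2.b is $\U_\psi$.

\medskip
\emph{Step 3: If all layers are stable under generalization, then $\phi=\psi$ for suitable $Z\subsetneq\Spec(R)$, nonzero $e_1,\dots,e_t$ and integers $m_1<\dots<m_t$.}
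Each nonempty layer contains a minimal prime. So there are finitely many of them, say $V_k=Y_{m_k}$ with $m_1<\dots<m_t$, and $t\geq1$ by hypothesis. Put $Z=\bigcap_i\phi(i)$ and $V_0=\Spec(R)\setminus\bigcup_i\phi(i)$. Lemma \ref{lem.idempotents} provides the idempotents.

\medskip
Now $1)\Rightarrow3)$ follows from Lemma \ref{lem.layers} and Steps 3 and 1. The implication $3)\Rightarrow2)$ follows from Steps 3, 1 and 2. Finally, $2)\Rightarrow1)$ and the last statement follow from Steps 2 and 1.
\end{proof}

We end with the geometric consequences stated as Theorem B in \cite{PS}. As in that paper, the \emph{affine subschemes} of $\mathbb X=\Spec(R)$ are the complements $\mathbb Y=\mathbb X\setminus W$ of the perfect sp-subsets, identified with $\Spec(R_W)$.

\begin{cor}
Suppose that $\U_\phi\neq\U_\phi[-1]$. The following assertions hold:
\begin{enumerate}
\item A heart $\Ht_\phi$ that is a module category is equivalent to $\mathrm{Qcoh}(\mathbb Y)$ for an affine subscheme $\mathbb Y$ of $\mathbb X$.
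\item If $\mathbb X$ is connected and $\bigcap_n\U_\phi[n]=0$, then $\Ht_\phi$ is a module category exactly when $\U_\phi=\D^{\leq m}(R)$ for some $m$.
\item If $\mathbb X$ is irreducible, then $\Ht_\phi$ is a module category exactly when, for some integer $m$ and some nonempty affine subscheme $\mathbb Y$, we have $\phi(i)=\mathbb X$ for $i\leq m$ and $\phi(i)=\mathbb X\setminus\mathbb Y$ for $i>m$. Then $\Ht_\phi\simeq\mathrm{Qcoh}(\mathbb Y)$.
\end{enumerate}
\end{cor}
\begin{proof}
Assertion 1 is the last statement of Theorem \ref{teor.module}. The filtrations described in assertions 2 and 3 satisfy condition 3 of that theorem. Conversely, suppose that $\Ht_\phi$ is a module category, so that $\phi$ has the form \eqref{eq.psi}.

In assertion 2 we have $Z=\emptyset$, since $R/\p\in\bigcap_n\U_\phi[n]$ for all $\p\in Z$. Then $R_Z=R$ has no nontrivial idempotents, so $t=1$ and $e_1=1$. Hence $\U_\phi=\D^{\leq m_1}(R)$.

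In assertion 3, every nonempty $V_k$ contains the generic point. So $t=1$ and $V_0=\emptyset$, and $Z=W$ is perfect. Take $m=m_1$ and $\mathbb Y=V_1$.
\end{proof}

\end{document}
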